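\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\sd}{\mathsf{sdim}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The optimal number of rows in random projections\\ for linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equality constraints of a linear program can be replaced by a few random linear combinations at a small cost in the optimal value. Known bounds on the number of combinations have unspecified constants and are not of optimal order. We determine this number in the worst case, for every number of variables, every accuracy and every bound on the size of the solution. It is an explicit quantity $k^*$, up to a window of order $\sqrt{k^*}$. Above the window, a Gaussian projector works on every instance. Below it, every projector chosen independently of the data fails on an instance built from a regular simplex. We also treat sign and sparse projectors, and programs with a prescribed number of constraints.
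\end{abstract}

\section{Introduction}\label{s:intro}
The Johnson--Lindenstrauss lemma \cite{jl} says that a random matrix with $O(\ln n)$ rows nearly preserves the geometry of $n$ points. Vu, Poirion and Liberti \cite{vpl} used it to shrink a Linear Program (LP) in standard form,
\[
P\equiv\min\{c^\top x\;|\;Ax=b,\ x\in\R^n_+\},
\]
where $A$ is an $m\times n$ matrix with columns $A_1,\dots,A_n$. We write $v(P)$ for the optimal value and $y^*$ for an optimal dual solution of minimal norm. All norms are Euclidean. Given $\theta\ge1$, we call $P$ \emph{admissible} if $b$ and the $A_j$ have unit norm and some optimal solution satisfies $\sum_jx_j\le\theta$. For a $k\times m$ matrix $T$, the projected LP is
\[
P_{T,\theta}\equiv\min\Big\{c^\top x\;\Big|\;TAx=Tb,\ \sum_jx_j\le\theta,\ x\in\R^n_+\Big\}.
\]
The main theorem of \cite{vpl} states that, if $P$ has a bounded feasible set and $0<\delta\le|v(P)|$, then
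\begin{equation}\label{eq:goal}
v(P)-\delta\le v(P_{T,\theta})\le v(P)
\end{equation}
with high probability for a random projector $T$ with $k=O(\theta^4\eps^{-2}\ln n)$ rows. Here and below $\eps=\delta/\|y^*\|$. The constant in this bound is unknown, which \cite{vpl} singles out as an obstacle in practice.

In this paper we find the best possible value of $k$. Since $\|Ax-b\|\le1+\theta$ on the feasible set of $P_{T,\theta}$, only the range $0<\eps<1+\theta$ is of interest. Let $G$ be a standard normal variable, $Q(a)=\Prob(G>a)$ and $\psi(a)=\E(G-a)_+$. We define $\kappa$, $a$ and $k^*$ by
\begin{equation}\label{eq:kstar}
\kappa=\frac{\eps^2}{\theta^2-(1-\eps)^2},\qquad
\frac{\psi(-a)}{\psi(a)}=n\kappa,\qquad
k^*=n\,Q(a).
\end{equation}
The ratio $\psi(-a)/\psi(a)$ increases from $0$ to $\infty$, so $a$ is well defined. Some rounded values are:
\begin{center}
\begin{tabular}{c|ccccc}
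$n\kappa$ & $0.077$ & $1$ & $13.0$ & $237$ & $7851$\\\hline
$k^*/n$ & $0.841$ & $0.5$ & $0.159$ & $0.0228$ & $0.00135$
\end{tabular}
\end{center}

Our main result (Thm.~\ref{thm:main}) is that $k^*+O(\sqrt{k^*}+1)$ Gaussian rows give \eqref{eq:goal} for every admissible LP, whereas $k^*-O(\sqrt{k^*}+1)$ rows are too few for any \emph{oblivious} $T$. By this we mean a random matrix whose law may depend on $m,n,\theta,\eps$ but not on $A,b,c$. The theorem is non-asymptotic and has explicit constants. It requires neither a bounded feasible set nor $\delta\le|v(P)|$.

Up to universal factors, $k^*$ equals $\kappa^{-1}\ln(1+n\kappa)$. As $\eps\to0$ and $n\kappa\to\infty$,
\[
k^*\sim\frac{2(\theta^2-1)}{\eps^2}\ln(n\eps^2)\quad\text{for fixed }\theta>1,
\qquad
k^*\sim\frac4\eps\ln(n\eps)\quad\text{for }\theta=1.
\]

There are two limitations. First, like the theorem of \cite{vpl}, the threshold does not involve $m$, and the instance that attains it has $m\ge n-1$. For arbitrary $m$ we prove that the threshold is asymptotic to $mk^*/(m+k^*)$ when $\kappa\to0$ and $n\kappa,m\to\infty$. We do not determine it for $m<n-1$ outside this regime. Second, for the discrete projectors used in \cite{vpl} we obtain the optimal order always, and the optimal leading constant when $\kappa\to0$ and $m\le n$, but not the window $\sqrt{k^*}$.

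\subsection{Differences with existing literature}
The result of \cite{vpl} was extended to symmetric cones in \cite{lpv}. The best general upper bound we know is due to Dey and Xu \cite{dx}, who use generic chaining and allow convex objectives and convex domains. For admissible LPs it gives $k=O(\theta^2\eps^{-2}\ln n)$. This exceeds $k^*$ by an unbounded factor when $n\kappa=n^{o(1)}$, and also when $\theta\to1$ and $\eps\to0$. The paper \cite{rank} bounds the loss of a Gaussian projection from both sides, for LPs satisfying rank and nondegeneracy conditions. Its bounds involve constants of the instance, and it does not address the worst case or arbitrary projectors.

The factor $\ln(n/k)$ in place of $\ln n$ is familiar from Gelfand widths \cite{gg,cp}, where it is known up to constants. We pass from cones to probabilities through the statistical dimension of Amelunxen, Lotz, McCoy and Tropp \cite{almt}. For a cone with $n$ generators inside a circular cone, M\"arz, Boyer, Kahn and Weiss \cite{mbkw} give a bound which in our notation is about $2\kappa^{-1}\ln n$. Thm.~\ref{thm:cone} finds the largest possible value up to an additive constant. The nearly extremal cones are regular simplicial cones, whose angles are studied in \cite{ks}.

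The proof rests on a Gaussian inequality for half-spaces (Thm.~\ref{thm:half}). It interpolates between covariance matrices, as in Royen's proof of the Gaussian correlation inequality \cite{royen}. Replacing symmetry by centring is an idea from the work of Nakamura and Tsuji \cite{nt}; see also Mulgund's proof that the regular simplex is extremal for Gaussian maxima \cite{mulgund}. The closest result is in the preprint \cite{convorder}. From a theorem on centred measures, it derives subadditivity of expected squared distances to convex sets, provided the projection of a Gaussian vector on each set has mean zero. Half-spaces fail this condition, but Thm.~\ref{thm:half} may well follow from the theorem on measures. We claim no priority for it, and include a direct proof.

\subsection{Contents}
Sect.~\ref{s:prelim} collects facts on random subspaces and on $k^*$. Sect.~\ref{s:feas} finds how many rows keep a cone away from the kernel of $T$. Sect.~\ref{s:opt} proves the main theorem. Sect.~\ref{s:discrete} deals with discrete projectors, and Sect.~\ref{s:rows} with the dependence on $m$.

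\section{Random projectors and the statistical dimension}\label{s:prelim}
A \emph{Gaussian projector} has independent centred normal entries of equal variance. For $k<m$ its kernel is a uniformly distributed subspace of codimension $k$. Only the kernel matters for $P_{T,\theta}$, so our results on Gaussian projectors also cover random orthogonal projections.

Let $K$ be a closed convex cone with polar $K^\circ$, and let $g$ be a standard Gaussian vector. The \emph{statistical dimension} of $K$ is
\[
\sd(K)=\E\,\dist(g,K^\circ)^2=\E\sup_{z\in K}\big(2\ip gz-\|z\|^2\big).
\]
It does not depend on the ambient space. We use the following result \cite[Thms.~6.1 and 7.1]{almt}. Let $K\subseteq\R^d$, let $E$ be a uniformly random subspace of codimension $k$, and put $\omega^2=\min\{\sd(K),d-\sd(K)\}$. If $k\ge\sd(K)+\lambda$, then $K\cap E=\{0\}$ except with probability at most $4\exp(-\lambda^2/(8\omega^2+8\lambda))$. If $k\le\sd(K)-\lambda$, then $K\cap E\ne\{0\}$ except with at most the same probability.

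For $\lambda>0$ we set
\[
\pi_k(\lambda)=4\exp\Big(-\frac{\lambda^2}{8\nu+16\lambda}\Big),\qquad \nu=\min\{k,|n+1-k|\}.
\]

\begin{lemma}\label{lem:kin}
Let $K\subseteq\R^m$ be a closed convex cone whose span has dimension at most $n+1$, and let $T$ be a $k\times m$ Gaussian projector.
\begin{enumerate}[(i)]
\item If $k\ge\sd(K)+\lambda$, then $\Prob(K\cap\ker T=\{0\})\ge1-\pi_k(\lambda)$.
\item If $k\le\sd(K)-\lambda$, then $\Prob(K\cap\ker T\ne\{0\})\ge1-\pi_k(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict $T$ to the span of $K$, of dimension $d$. If $k\ge d$, the restriction is almost surely injective and we are in case (i). Otherwise apply the quoted result with $\lambda'=|k-\sd(K)|\ge\lambda$. We have $\omega^2\le\min\{k,d-k\}+\lambda'\le\nu+\lambda'$, and $\pi_k$ is decreasing.
\end{proof}

Throughout the paper $a$ is given by \eqref{eq:kstar}, and
\[
p=Q(a),\qquad \mu=\psi(a),\qquad \tau=\psi(-a)=a+\mu,\qquad D=\mathsf{Var}\,(G-a)_+ .
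\]
Thus $k^*=np$, $\tau=n\kappa\mu>0$ and $D\le1$.

\begin{lemma}\label{lem:id}
We have $D=p-\tau\mu$, $nD+\tau^2/\kappa=k^*$ and $n\kappa D\le2$. As $n\kappa\to\infty$, we have $k^*\sim2\kappa^{-1}\ln(n\kappa)$ and $nD=o(k^*)$. For all $n$ and $\kappa$, the ratio of $k^*$ to $\kappa^{-1}\ln(1+n\kappa)$ lies between two positive universal constants.
\end{lemma}
\begin{proof}
Integration by parts gives $\E[G(G-a)_+]=p$. Hence $\E(G-a)_+^2=p-a\mu$ and $D=p-\tau\mu$. Since $\tau^2/\kappa=n\tau\mu$, the second identity follows.

As $Q$ is log-concave, $\psi(t)/Q(t)=\int_0^\infty Q(t+s)/Q(t)\,ds$ is nonincreasing. Therefore
\[
D\le\E(G-a)_+^2=2\int_a^\infty\psi(t)\,dt\le\frac{2\mu}p\int_a^\infty Q(t)\,dt=\frac{2\mu^2}p .
\]
So $n\kappa D=\tau D/\mu\le2\tau\mu/p\le2$, where we used $p-\tau\mu=D\ge0$.

If $n\kappa\to\infty$, then $a\to\infty$, $\mu\sim p/a$ and $\tau\sim a$. So $n\kappa\sim a^2/p$ and $a^2\sim2\ln(n\kappa)$. This gives the asymptotics of $k^*$, and $D/p\le2\mu^2/p^2\to0$. Finally, the ratio in the last claim is a positive continuous function of $n\kappa$, with limits $1$ at zero and $2$ at infinity.
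\end{proof}

\section{Preserving LP feasibility}\label{s:feas}
Let $u$ be a unit vector and $v_1,\dots,v_N\in u^\perp$. We consider the cone
\begin{equation}\label{eq:K}
K=\cone\{u,\ v_1+\sqrt\kappa\|v_1\|u,\ \dots,\ v_N+\sqrt\kappa\|v_N\|u\}.
\end{equation}
It consists of the vectors $tu+\sum_j\alpha_jv_j$ with $\alpha\ge0$ and $t\ge\sqrt\kappa\sum_j\alpha_j\|v_j\|$. No convex combination of its nonzero generators vanishes, and this infeasibility survives projection exactly when $K\cap\ker T=\{0\}$. We therefore need $\sd(K)$. The polar of $K$ is described by $N+1$ half-spaces, so we begin with those.

\subsection{Distance to an intersection of half-spaces}
\begin{theorem}\label{thm:half}
Let $v_1,\dots,v_N\in\R^d$ and $\mathcal H=\{x\;|\;\ip{v_j}x\le\tau\|v_j\|\text{ for all }j\}$. If $g$ is a standard Gaussian vector in $\R^d$, then
\[
\E\,\dist(g,\mathcal H)^2\le ND .
\]
\end{theorem}

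The idea is to remove the correlations of one variable $\ip{v_j}g$ at a time. A linear term keeps the optimal multipliers centred along the way. The sign of the derivative then comes from the following matrix inequality.

\begin{lemma}\label{lem:matrix}
Let $t\ge0$ and
\[
\Sigma=\begin{pmatrix}1&tr^\top\\ tr&S\end{pmatrix}\succ0,\qquad
C=\begin{pmatrix}0&r^\top\\ r&0\end{pmatrix}.
\]
Let $W,W'$ be nonnegative diagonal matrices, $J=(\Sigma+W)^{-1}$ and $J'=(\Sigma+W')^{-1}$. Then $\tr\big(CJ(W+W')J'\big)\le0$.
\end{lemma}
\begin{proof}
Write $W=\mathsf{diag}(w_1,W_2)$ and put
\[
\rho=1+w_1,\qquad x=(S+W_2)^{-1}r,\qquad q=r^\top x\ge0,\qquad \Delta=\rho-t^2q.
\]
Here $\Delta>0$, since it is a Schur complement of $\Sigma+W$. Primes denote the same quantities for $W'$. Multiplying by $\Sigma+W$, one checks that
\[
J\binom10=\frac1\Delta\binom1{-tx},\qquad J\binom0r=\frac1\Delta\binom{-tq}{\rho x}.
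\]
Consequently
\[
\tr\big(CJ(W+W')J'\big)=-\frac{t}{\Delta\Delta'}\Big[(q+q')(w_1+w_1')+(\rho+\rho')\,x^\top(W_2+W_2')x'\Big].
\]
We have $W_2x-W_2'x'=-S(x-x')$. Taking the scalar product with $x-x'$ gives
\[
x^\top(W_2+W_2')x'=x^\top W_2x+x'^\top W_2'x'+(x-x')^\top S(x-x')\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $f:\R\to\R_+$ be smooth, with $f''$ bounded above and below by positive constants. Let $v_1,\dots,v_N$ be unit vectors, and let $\xi$ be a square-integrable function of $G$ with $\E\xi=0$. Then
\begin{equation}\label{eq:smooth}
\E\min_x\Big[\tfrac12\|x-g\|^2+\sum_jf(\ip{v_j}x)\Big]\le N\,\E\Big[\tfrac12(\xi-G)^2+f(\xi)\Big].
\end{equation}
\end{lemma}
\begin{proof}
The left side is unchanged if we enlarge the ambient space. It is continuous in the $v_j$ by dominated convergence, as the minimum lies between $0$ and $\frac12\|g\|^2+Nf(0)$. So we may assume the $v_j$ linearly independent.

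For $\Sigma\succ0$ and $X,\beta\in\R^N$, define
\[
M(X,\Sigma,\beta)=\min_{Y\in\R^N}\Big[\tfrac12(Y-X)^\top\Sigma^{-1}(Y-X)+\sum_jf(Y_j)-\beta^\top Y\Big].
\]
Let $F(\Sigma,\beta)=\E M(X,\Sigma,\beta)$ with $X\sim\mathcal N(0,\Sigma)$, and let $F^*(\Sigma)=\sup_\beta F(\Sigma,\beta)$. When $\Sigma$ is the Gram matrix of the $v_j$, the left side of \eqref{eq:smooth} equals $F(\Sigma,0)\le F^*(\Sigma)$. In dimension one, the choice $Y=\xi$ shows that $F^*(1)\le\E[\frac12(\xi-G)^2+f(\xi)]$. It thus suffices to prove
\begin{equation}\label{eq:subadd}
F^*(\Sigma)\le NF^*(1)\quad\text{for every $\Sigma\succ0$ with unit diagonal.}
\end{equation}

\emph{Derivatives.} The minimizer $Y$ is a smooth function of $(X,\Sigma,\beta)$. The vector $\zeta=\Sigma^{-1}(X-Y)$ satisfies $\zeta_j=f'(Y_j)-\beta_j$. Put $W=\mathsf{diag}(1/f''(Y_j))$. Implicit differentiation gives
\begin{gather*}
\nabla_XM=\zeta,\qquad \nabla_X^2M=J:=(\Sigma+W)^{-1},\\
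\nabla_\beta M=-Y,\qquad \nabla^2_\beta M=-(\Sigma^{-1}+W^{-1})^{-1}.
\end{gather*}
The derivative of $M$ with respect to $\Sigma$ in a symmetric direction $C$ is $-\frac12\zeta^\top C\zeta$. Locally uniformly in $(\Sigma,\beta)$, the matrix $J$ is bounded and $Y,\zeta$ grow at most linearly in $X$. This justifies differentiating under the expectation.

The function $F(\Sigma,\cdot)$ is strongly concave, so it has a unique maximizer $\beta(\Sigma)$, which is continuous in $\Sigma$. At this maximizer $\E Y=0$, and hence $\E\zeta=0$.

\emph{Interpolation.} Write the given matrix as $\Sigma_1$, where $\Sigma_t$ has the block form of Lemma~\ref{lem:matrix}. Then $\Sigma_t\succ0$ on $[0,1]$ and $d\Sigma_t/dt=C$. The envelope theorem and the Gaussian interpolation formula yield
\[
\frac d{dt}F^*(\Sigma_t)=\tfrac12\,\E\big[\tr(CJ)-\zeta^\top C\zeta\big],
\]
evaluated at $\beta=\beta(\Sigma_t)$. Let $\tilde X$ be an independent copy of $X$ and $X_s=sX+\sqrt{1-s^2}\,\tilde X$. The Gaussian covariance identity \cite{hps} states that
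\[
\mathsf{Cov}(h_1(X),h_2(X))=\int_0^1\E\big[\nabla h_1(X)^\top\Sigma_t\nabla h_2(X_s)\big]\,ds
\]
for smooth Lipschitz functions $h_1,h_2$. Let $J',W'$ be the values of $J,W$ at $X_s$. Since $\E\zeta=0$, the identity gives $\E\,\zeta^\top C\zeta=\int_0^1\E\,\tr(CJ\Sigma_tJ')\,ds$. Moreover $J'$ has the same law as $J$, and $J+J'-2J\Sigma_tJ'=J(W+W')J'$. Therefore
\[
\frac d{dt}F^*(\Sigma_t)=\frac14\int_0^1\E\,\tr\big(CJ(W+W')J'\big)\,ds\le0
\]
by Lemma~\ref{lem:matrix}. It follows that $F^*(\Sigma_1)\le F^*(\Sigma_0)=F^*(1)+F^*(S)$, and \eqref{eq:subadd} follows by induction on $N$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:half}]
We may discard the zero vectors and normalize the others. Let $\xi=G+\mu-(G-a)_+=\min\{G,a\}+\mu$. Then $\E\xi=0$, $\xi\le\tau$ and $\E(\xi-G)^2=D$. Choose a smooth convex $h\ge0$, with bounded second derivative, that vanishes exactly on $(-\infty,0]$. For $l>0$, Lemma~\ref{lem:smooth} with $f(t)=l\,h(t-\tau)+t^2/l$ gives
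\[
\E\min_x\Big[\tfrac12\|x-g\|^2+l\sum_jh(\ip{v_j}x-\tau)\Big]\le\frac{ND}2+\frac{N\,\E\xi^2}l .
\]
As $l\to\infty$, the minimizers stay bounded and their limit points lie in $\mathcal H$. So the minimum increases to $\frac12\dist(g,\mathcal H)^2$, and monotone convergence finishes the proof.
\end{proof}

\subsection{Cone feasibility}
\begin{theorem}\label{thm:cone}
\begin{enumerate}[(i)]
\item Let $K\subseteq\R^m$ be as in \eqref{eq:K}, with $N\le n+1$. For every $\sigma\in[0,1]$,
\begin{equation}\label{eq:sigma}
\sd(K)\le1+\frac{\sigma^2\tau^2}\kappa+\Big((1-\sigma)\sqrt m+\sigma\sqrt{(n+1)D}\Big)^2 .
\end{equation}
In particular, $\sd(K)\le k^*+2$.
\item Let $n\ge3$, and let the unit vectors $v_1,\dots,v_{n-1}\in u^\perp$ be the vertices of a regular simplex centred at the origin. Then $K_0=\cone\{v_j+\sqrt\kappa u\;|\;j<n\}$ satisfies $\sd(K_0)\ge k^*-4$.
\end{enumerate}
\end{theorem}
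\begin{proof}
(i) Write $g=Gu+g'$ with $g'\in u^\perp$. Let $x$ be the point nearest to $g'$ in the set $\mathcal H\subseteq u^\perp$ of Thm.~\ref{thm:half}. The vector $\sigma(x-\tau\kappa^{-1/2}u)$ has a nonpositive scalar product with every generator of $K$, so it lies in $K^\circ$. Hence
\[
\sd(K)\le\E(G+\sigma\tau\kappa^{-1/2})^2+\E\|(1-\sigma)g'+\sigma(g'-x)\|^2 .
\]
The triangle inequality in $L^2$ and Thm.~\ref{thm:half} give \eqref{eq:sigma}. For $\sigma=1$, the right side of \eqref{eq:sigma} equals $1+k^*+D$ by Lemma~\ref{lem:id}.

(ii) Put $N=n-1$ and work in $\R^N$, with $u=\mathbf 1/\sqrt N$. Up to a common positive factor, the generators of $K_0$ are $e_j-\mathbf 1/N+hu$, where $h^2=\kappa(N-1)/N$. Consider the point
\[
z=\sum_j(g_j-a)_+\,(e_j-\mathbf 1/N+hu)\in K_0 .
\]
The coefficients are independent, with mean $\mu$ and variance $D$. So
\begin{align*}
\E\ip gz&=Np\,(1-1/N+h/\sqrt N)\ge(N-1)p,\\
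\E\|z\|^2&=(N-1)D+h^2(N^2\mu^2+ND)=(N-1)(D+\kappa N\mu^2+\kappa D).
\end{align*}
Since $D+\kappa N\mu^2\le D+\tau\mu=p$, Lemma~\ref{lem:id} gives
\[
\sd(K_0)\ge\E\big(2\ip gz-\|z\|^2\big)\ge(n-2)(p-\kappa D)\ge k^*-2p-n\kappa D\ge k^*-4 .\qedhere
\]
\end{proof}

\section{Preserving optimality}\label{s:opt}
The proof of the main theorem has two parts. We first show that the residuals $Ax-b$ of all points with too small a cost lie in a single cone of the form \eqref{eq:K}. We then show that every cone with $n-1$ generators $v_j+\sqrt\kappa u$, where the $v_j$ are unit vectors, arises from an LP. The value of $\kappa$ is the same in both directions, which is why nothing is lost.

\subsection{From LPs to cones and back}
Let $w=\kappa/(1+\kappa)$ and $R=\eps-w$. From \eqref{eq:kstar} we get $w=\eps^2/(\theta^2-1+2\eps)\le\eps/2$, whence
\[
R\ge w,\qquad R^2=w(\theta^2-1)+w^2 .
\]

\begin{proposition}\label{prop:tocone}
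Let $P$ be admissible. There is a cone $K$ of the form \eqref{eq:K}, with $N\le n+1$ and with span of dimension at most $n+1$, such that every matrix $T$ with $K\cap\ker T=\{0\}$ satisfies
\begin{equation}\label{eq:refined}
v(P)-\eps\|y^*\|\le(1-w)\,v(P)-R\|y^*\|\le v(P_{T,\theta})\le v(P).
\end{equation}
\end{proposition}
\begin{proof}
The first inequality holds because $v(P)=\ip b{y^*}\le\|y^*\|$. The last one holds because some optimal solution of $P$ is feasible for $P_{T,\theta}$.

Call $x\ge0$ \emph{bad} if $\sum_jx_j\le\theta$ and $c^\top x<(1-w)v(P)-R\|y^*\|$. It suffices to find $K$ such that $z=Ax-b\in K\setminus\{0\}$ for every bad $x$. If no point is bad, any $K$ will do, so we assume that one is. Dual feasibility gives $c^\top x\ge v(P)+\ip{y^*}z$, which forces $y^*\ne0$. Put
\[
y=y^*/\|y^*\|,\qquad z^*=-wb-Ry,\qquad q=b+z^* .
\]
Then every bad $x$ satisfies
\begin{equation}\label{eq:bad}
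\ip yz<\ip y{z^*}\le0 .
\end{equation}
In particular $z\ne0$. Also $z^*\ne0$. Otherwise $y=-b$ and $R=w$, so $\theta=1$ and $\ip yz=1-\ip b{Ax}\ge0$, contradicting \eqref{eq:bad}.

We shall use two identities, both consequences of $\kappa=(1+\kappa)w$:
\begin{align}
z^*+\kappa q&=(1+\kappa)(z^*+wb)=-(1+\kappa)Ry,\label{eq:id1}\\
\|z^*\|^2+\kappa\|q\|^2&=(1+\kappa)(R^2-w^2)+\kappa=\kappa\theta^2 .\label{eq:id2}
\end{align}
Let $u=z^*/\|z^*\|$, $B_0=0$ and $B_j=\theta A_j$ for $1\le j\le n$. For $0\le j\le n$, let $v_j$ be the orthogonal projection of $B_j-b$ on $u^\perp$. Let $K$ be the cone \eqref{eq:K} defined by these vectors. It lies in the span of $A_1,\dots,A_n,y$.

Since $q-b$ is parallel to $u$, the vector $v_j$ is also the projection of $B_j-q$. Using $\|B_j\|\le\theta$ and then \eqref{eq:id2}, we obtain
\begin{align*}
\sqrt\kappa\,\|z^*\|\,\|v_j\|
&\le\tfrac12\|z^*\|^2+\tfrac\kappa2\|B_j-q\|^2\\
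&\le\tfrac12\|z^*\|^2+\tfrac\kappa2(\theta^2-\|q\|^2)-\kappa\ip q{B_j-q}\\
&=\|z^*\|^2-\kappa\ip q{B_j-q}.
\end{align*}
For a bad $x$, put $\alpha_j=x_j/\theta$ and $\alpha_0=1-\sum_{j\ge1}\alpha_j\ge0$. Then $\sum_j\alpha_j(B_j-q)=z-z^*$. Averaging the last inequality with these weights gives
\begin{align*}
\sqrt\kappa\,\|z^*\|\sum_j\alpha_j\|v_j\|&\le\|z^*\|^2-\kappa\ip q{z-z^*}\\
&=\ip{z^*}z-\ip{z^*+\kappa q}{z-z^*}\le\ip{z^*}z,
\end{align*}
where the last step uses \eqref{eq:id1} and \eqref{eq:bad}. So $z=\ip uz\,u+\sum_j\alpha_jv_j$ with $\ip uz\ge\sqrt\kappa\sum_j\alpha_j\|v_j\|$, that is, $z\in K$.
\end{proof}

\begin{proposition}\label{prop:tolp}
Let $u\in\R^m$ and $v_1,\dots,v_{n-1}\in u^\perp$ be unit vectors. There is an admissible $P$, with $\|c\|=1$ and $v(P)=\|y^*\|>0$, such that
\begin{equation}\label{eq:fail}
v(P_{T,\theta})\le v(P)-\eps\|y^*\|
\end{equation}
whenever $\ker T$ contains a nonzero point of $\cone\{v_j+\sqrt\kappa u\;|\;j<n\}$. If $\eps<1$, the feasible set of $P$ is bounded.
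\end{proposition}
\begin{proof}
Take
\[
b=A_n=-u,\qquad \theta A_j=(1-\eps)b+\eps\kappa^{-1/2}v_j\quad(j<n),\qquad c=\frac{A^\top b}{\|A^\top b\|}.
\]
The columns have unit norm by the definition of $\kappa$. Every feasible point has cost $1/\|A^\top b\|$, so $x=e_n$ is optimal and $P$ is admissible. The vector $b/\|A^\top b\|$ is dual optimal. It has minimal norm, because every dual optimal $y$ satisfies $\|y\|\ge\ip by=v(P)$.

We have $\theta A_j-b=\eps\kappa^{-1/2}(v_j+\sqrt\kappa u)$ for $j<n$. So the assumption on $T$ provides convex weights $\alpha_j$ with $T\sum_{j<n}\alpha_j(\theta A_j-b)=0$. The point $x=(\theta\alpha,0)$ is feasible for $P_{T,\theta}$ and has cost $(1-\eps)v(P)$. Finally, if $\eps<1$ then all entries of $c$ are positive, and $c^\top x$ is constant on the feasible set, which is therefore bounded.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
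Let $\theta\ge1$, $0<\eps<1+\theta$ and $\lambda>0$. Let $k^*$ be given by \eqref{eq:kstar}, and let
\[
\pi_k(\lambda)=4\exp\Big(-\frac{\lambda^2}{8\min\{k,|n+1-k|\}+16\lambda}\Big).
\]
\begin{enumerate}[(i)]
\item Suppose $k\ge k^*+2+\lambda$ and $T$ is a $k\times m$ Gaussian projector. For every admissible $P$, the inequalities \eqref{eq:refined} hold with probability at least $1-\pi_k(\lambda)$. In particular, with this probability,
\[
v(P)-\eps\|y^*\|\le v(P_{T,\theta})\le v(P).
\]
\item Suppose $1\le k\le k^*-4-\lambda$ and $m\ge n-1$. For every oblivious $k\times m$ random matrix $T$, there is an admissible $P$ such that, with probability at least $1-\pi_k(\lambda)$,
\[
v(P_{T,\theta})\le v(P)-\eps\|y^*\| .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The cone $K$ of Prop.~\ref{prop:tocone} has $\sd(K)\le k^*+2$ by Thm.~\ref{thm:cone}(i). Apply Lemma~\ref{lem:kin}(i).

(ii) As $k^*<n$, we have $n\ge3$ and $k<m$. The cone $K_0$ of Thm.~\ref{thm:cone}(ii) spans $n-1$ dimensions, so it can be placed in $\R^m$. Fix a value of $T$ and a subspace $E\subseteq\ker T$ of codimension $k$. If $U$ is a uniformly random orthogonal matrix, then $U^{-1}E$ has the law of the kernel of a Gaussian projector. By Lemma~\ref{lem:kin}(ii), $UK_0\cap\ker T\ne\{0\}$ with probability at least $1-\pi_k(\lambda)$ over $U$. By Fubini's theorem, some fixed $U$ achieves the same probability over $T$. Apply Prop.~\ref{prop:tolp} to $UK_0$.
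\end{proof}

We add three remarks.
\begin{enumerate}
\item For a failure probability $\eta$, the theorem locates the optimal number of rows within $O\big(\sqrt{k^*\ln(4/\eta)}+\ln(4/\eta)\big)$ of $k^*$. Since $k^*$ is continuous in $\eps$, the conclusion of (ii) can be made strict when $k<k^*-4-\lambda$.
\item For $\eps<1<\theta$, the instance in (ii) meets all the hypotheses of the main theorem of \cite{vpl}. So those hypotheses do not lower the threshold.
\item If all $c_j$ are positive and $\theta\ge v(P)/\min_jc_j$, then every $x\ge0$ of cost at most $v(P)$ satisfies $\sum_jx_j\le\theta$. In this case (i) also holds when that constraint is omitted from the projected LP.
\end{enumerate}

\section{Discrete projectors}\label{s:discrete}
A \emph{discrete projector} \cite{ach} has independent entries $X/\sqrt k$. Either $X=\pm1$ with equal probabilities, or $X=\sqrt3,0,-\sqrt3$ with probabilities $\frac16,\frac23,\frac16$. In both cases $X$ is symmetric, $\E X^2=1$ and $\E X^4\le3$.

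\begin{theorem}\label{thm:discrete}
Let $T$ be a $k\times m$ discrete projector and let $P$ be admissible.
\begin{enumerate}[(i)]
\item There are universal constants $\mathcal C,\mathcal C'>0$ such that, if $k\ge\mathcal C(k^*+1)$, then \eqref{eq:refined} holds with probability at least $1-2e^{-\mathcal C'k}$.
\item Fix $\gamma\in(0,1)$. Along any sequence of instances with $n\to\infty$, $\kappa\to0$, $m\le n$ and $k\ge(1+\gamma)k^*$, the probability of \eqref{eq:refined} tends to $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K$ be the cone of Prop.~\ref{prop:tocone}. We must show that $K\cap\ker T=\{0\}$.

(i) By the escape theorem \cite[Thm.~9.4.7]{versh}, the kernel of $T$ misses a subset of the unit sphere with probability at least $1-2e^{-\mathcal C'k}$, once $k$ exceeds a universal multiple of its squared Gaussian width. For the unit vectors of $K$, this squared width is at most $\sd(K)\le k^*+2$.

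(ii) Lemma~\ref{lem:id} shows that $k^*\to\infty$. Deleting rows enlarges the kernel, so we may take $k=\lceil(1+\gamma)k^*\rceil$. Passing to a subsequence, we may assume that $n\kappa$ is bounded or tends to infinity.

\emph{Case 1: $n\kappa$ is bounded.} Then $k^*/n$ is bounded away from zero. We use the universality theorem of Oymak and Tropp \cite[Thm.~I(a)]{ot}. It applies to $k\times d$ matrices with independent, symmetric, standardized entries having uniformly bounded fifth moments. If $d\to\infty$, a closed convex cone $K'\subseteq\R^d$ has $\sd(K')/d$ bounded away from zero, and $k\ge(1+\gamma/2)\sd(K')$, then the kernel meets $K'$ only at $0$ with probability tending to $1$.

Take $K'=K\times\R^j$ with $j=\lfloor k^*+2-\sd(K)\rfloor$, regarded as a cone in $\R^{2n+2}$, and extend $T$ by independent columns. Since $k^*+1<\sd(K')\le k^*+2$, the theorem applies. Its conclusion for $K'$ implies the claim for $K$.

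\emph{Case 2: $n\kappa\to\infty$.} We use Maurey's empirical method \cite{pisier}. Discard the zero $v_j$ and normalize the others, which does not change $K$. Fix a small $\eta>0$ depending only on $\gamma$, and put $s=\lceil\eta/\kappa\rceil$. Let $\mathcal Z$ be the set of averages of $s$ of the $v_j$, with repetitions allowed. It contains each $v_j$. By Lemma~\ref{lem:id},
\[
\ln|\mathcal Z|\le s\ln\frac{e(n+s)}s=(1+o(1))\frac{\eta\ln(n\kappa)}\kappa=(1+o(1))\frac{\eta k}{2(1+\gamma)} .
\]
Put $\chi=\sqrt{\eta/(1+\gamma/2)}$. We claim that, with probability tending to $1$,
\begin{align}
\|TZ\|^2&=(1+O(\sqrt\eta))\|Z\|^2&&\text{for all }Z\in\mathcal Z\cup\{u\},\label{eq:rip}\\
-\ip{Tu}{TZ}&\le\chi\|Z\|&&\text{for all }Z\in\mathcal Z,\label{eq:cross}
\end{align}
where the implied constants are universal. Eq.~\eqref{eq:rip} follows from Bernstein's inequality and the union bound. For \eqref{eq:cross}, let $Z\perp u$ be a unit vector. Then $\ip{Tu}{TZ}$ is an average of $k$ independent, centred, uniformly subexponential variables. Their variance is $1+(\E X^4-3)\sum_iu_i^2Z_i^2\le1$. Bernstein's inequality bounds the probability of failure by $\exp\big(-k\chi^2/(2+O(\chi))\big)$. For small $\eta$ this is $o(1/|\mathcal Z|)$, which proves the claim.

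Assume \eqref{eq:rip} and \eqref{eq:cross}, and suppose $Tz=0$ for some nonzero $z\in K$. Since $Tu\ne0$, we can rescale $z$ so that
\[
z=tu+v,\qquad v=\sum_j\alpha_jv_j,\qquad \alpha\ge0,\quad\sum_j\alpha_j=1,\quad t\ge\sqrt\kappa .
\]
Let $Z\in\mathcal Z$ be the average of $s$ independent samples of the $v_j$, drawn with probabilities $\alpha_j$. The expectations below are over $Z$ only. We have $\E Z=v$ and $Tv=-tTu$, so
\[
\E\|TZ\|^2\le t^2\|Tu\|^2+\frac1s\max_j\|Tv_j\|^2 .
\]
By \eqref{eq:rip} and $1/s\le t^2/\eta$, it follows that $\E\|Z\|^2\le(1+O(\sqrt\eta))\,t^2/\eta$. Now \eqref{eq:cross} gives
\[
t\|Tu\|^2=-\E\ip{Tu}{TZ}\le\chi\sqrt{\E\|Z\|^2}\le\frac{(1+O(\sqrt\eta))\,t}{\sqrt{1+\gamma/2}} .
\]
For small $\eta$ this contradicts \eqref{eq:rip} for $u$.
\end{proof}

\section{LPs with a prescribed number of constraints}\label{s:rows}
The instance in Thm.~\ref{thm:main}(ii) has about as many rows as columns. We now allow any $m$, in the regime of small error and strong compression. Let
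\[
k^\circ=\frac{mk^*}{m+k^*}.
\]
In particular, the next theorem shows that $k^*$ remains asymptotically optimal in this regime whenever $k^*=o(m)$.

\begin{theorem}\label{thm:rows}
Fix $\gamma\in(0,1)$, and let the parameters vary so that $\kappa\to0$, $n\kappa\to\infty$ and $m\to\infty$.
\begin{enumerate}[(i)]
\item If $k\ge(1+\gamma)k^\circ$ and $T$ is Gaussian, then \eqref{eq:refined} holds with probability tending to $1$, uniformly over admissible $P$.
\item If $k\le(1-\gamma)k^\circ$, then for every oblivious $T$ there is an admissible $P$ for which \eqref{eq:fail} holds with probability tending to $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $L=\ln(n\kappa)$. By Lemma~\ref{lem:id}, $k^*\sim2L/\kappa=o(n)$, and so $k^\circ\to\infty$.

(i) If $k\ge m$, then $\ker T=\{0\}$ almost surely. Otherwise $k^*<m/\gamma$, so $k^*=O(k^\circ)$ and $(n+1)D=o(k^\circ)$. Take $\sigma=m/(m+k^*)$ in \eqref{eq:sigma}. Since $\tau^2/\kappa\le k^*$ and $\sigma^2k^*+(1-\sigma)^2m=k^\circ$, the cone of Prop.~\ref{prop:tocone} satisfies $\sd(K)\le(1+o(1))k^\circ$. Lemma~\ref{lem:kin}(i) gives the claim.

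(ii) After appending zero rows to $T$, we may assume $k=\lfloor(1-\gamma)k^\circ\rfloor$. Fix a value of $T$ and a subspace $E\subseteq\ker T$ of codimension $k$. Draw $u$ uniformly from the unit sphere. Then draw $v_1,\dots,v_{n-1}$ independently and uniformly from the unit sphere of $u^\perp$. Let
\[
\mathcal A=\{v\in u^\perp\;|\;v+\sqrt\kappa u\in E\}.
\]
We show that $\conv\{v_j\}$ meets $\mathcal A$ with probability tending to $1$, uniformly in $E$. Fubini's theorem and Prop.~\ref{prop:tolp} then finish the proof.

Let $\rho$ be the squared norm of the projection of $u$ on $E$. Almost surely, $\mathcal A$ is an affine subspace of codimension $k$ in $u^\perp$, at distance $h=\sqrt{\kappa(1-\rho)/\rho}$ from the origin. The quantity $(1-\rho)/\rho$ is distributed as a ratio of independent chi-squared variables with $k$ and $m-k$ degrees of freedom. Both numbers tend to infinity, so $h^2=(1+o(1))\kappa k/(m-k)$ in probability. Moreover,
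\[
\frac k{m-k}\le\frac1\gamma,\qquad \frac k{m-k}\le(1-\gamma)\frac{k^\circ}{m-k^\circ}=(1-\gamma)\frac{k^*}m .
\]
We may therefore condition on a value of $u$ for which $h=o(1)$ and $mh^2\le(1-\gamma+o(1))\,2L$.

Let $f\in u^\perp$ be a unit vector. Write $v_1$ as a normalized Gaussian vector, and recall that a chi-squared variable with $m-2$ degrees of freedom has median below $m$. For large $L$ we obtain
\[
\varrho:=\Prob(\ip f{v_1}>h)\ge\tfrac12Q\Big(\frac{h\sqrt m}{\sqrt{1-h^2}}\Big)\ge e^{-(1-\gamma/2)L}.
\]

Project $u^\perp$ orthogonally on the $k$-dimensional complement of the direction space of $\mathcal A$. Then $\mathcal A$ maps to a point $x_0$ of norm $h$, and each $v_j$ maps to a point $\bar v_j$ with an absolutely continuous law. Every open half-space with $x_0$ on its boundary contains $\bar v_j$ with probability at least $\varrho$.

Suppose $x_0\notin\conv\{\bar v_j\}$. Then the vectors $\bar v_j-x_0$ span a pointed cone, which is almost surely full-dimensional and so has a facet. Thus some hyperplane through $x_0$ and $k-1$ of the points has the other $n-k$ points on one side. This has probability at most
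\[
2\binom{n-1}{k-1}(1-\varrho)^{n-k}\le2\exp\Big(k\ln\frac{en}k-\varrho(n-k)\Big).
\]
Here $k\ln(en/k)\le k^*\ln(en/k^*)=O(L^2/\kappa)$, while $\varrho(n-k)\ge e^{\gamma L/2}/(2\kappa)$ for large $L$. So the probability tends to zero. When $x_0\in\conv\{\bar v_j\}$, the set $\conv\{v_j\}$ meets $\mathcal A$.
\end{proof}

\section{Conclusion}
In terms of $n$, $\theta$ and $\delta/\|y^*\|$, the number of random constraints needed to preserve the value of an LP is $k^*=nQ(a)$, up to a window of order $\sqrt{k^*}$. Gaussian projectors attain this threshold, and no oblivious projector improves on it. The main question left open is the leading constant when $m$, $n$ and $1/\kappa$ are proportional and $m<n-1$. It leads to the problem of Thm.~\ref{thm:cone} with a constraint on the rank of the generators, where the regular simplex is no longer available.

\end{document}
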